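# Exact Quantum Reference Field Transformations in Weak Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a diffeomorphism-invariant theory, fields are located by means of other fields. Chen and Giacomini recently used four dynamical scalars as such a reference, and derived the transformation between two references formally and to first order in their fluctuations. We construct this transformation non-perturbatively in the weak-gravity limit, where Newton's constant tends to zero at fixed reference-field stiffness $\Upsilon$. We prove that the relational observables converge to operators on a common invariant domain, with no smallness or invertibility condition on the reference fields. The relational fields of each reference act irreducibly on the physical Hilbert space. Any two perspectives are therefore related by a unitary, unique up to a phase, which implements the full nonlinear change of quantum coordinates. The linearized law follows with an operator-norm error bound. The decay that we require of the test functions is optimal. In particular, the relational volume and matter fields cannot be confined to a finite time interval, and their vacuum variance at resolution $\sigma\to0$ grows as $\exp[(1+o(1))\hbar/4\pi^2\Upsilon\sigma^4]$.

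## I. Introduction

General relativity gives no physical meaning to the points of a manifold. Its local observables are relational: they record the value of one field where other fields take given values [1–3]. When the locating fields are quantum, each choice of them is a quantum reference frame (QRF), and one needs the transformations between these choices [4]. The perspective-neutral approach obtains them by reducing a single physical Hilbert space to the perspective of each frame [5]. For the diffeomorphism group in four dimensions, this programme meets the short-distance singularities of quantum field theory.

Chen and Giacomini [6] carried it out in linearized gravity for quantum reference fields (X-QRFs), which are sets of four scalars $X^\alpha=s^\alpha+\zeta^\alpha$. Their transformation acts on the metric like a linearized diffeomorphism with an operator-valued parameter. It is derived to first order, between "admissible" states on which $\partial\zeta$ is as small as the metric perturbation. It also requires either $\zeta$ itself or the gradient of the matter stress tensor to be small. Its unitarity is formal, since operator domains are not specified.

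Other results complement theirs. The nonlinear change of frame is understood classically [3,7], and Thiemann has stressed that its unitary implementation in field theory should be a hard problem [7]. Quantum frame covariance has been formulated through relational path integrals [8]. Relational observables have been treated as formal power series [9] and computed at low orders [10]. Giddings, Marolf and Hartle introduced the smeared observables used below and estimated their resolution [11]. Donnelly and Giddings pointed out that a quantum locator field fluctuates too strongly at short distances to be inverted [12]. To our knowledge, no operator construction of the nonlinear transformation has been given in four dimensions.

In this work we give one in the weak-gravity limit. We sum all orders in $\zeta$, and hence all orders in the perturbation of the metric as seen from an X-QRF. We prove that the relational observables exist (Theorem 1), that each perspective is complete (Theorem 2), and that perspectives are related by an exact unitary (Theorem 3). We then determine how well these observables can be localized (Theorems 4 and 5). Newton's constant is kept only at leading order throughout.

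Several ideas come from elsewhere. Fields with exponentially growing spectral densities go back to Jaffe [13], and Wick series converging to nonlocal fields were studied in Ref. [14]. The closest precedent for Theorem 4 is due to Keltner and Tolley [15], who found that the field-dependent coordinate change of Galileon duality gives a spectral density growing as $\exp(cE^{6/5})$. Our estimates use free-field energy bounds of the kind in Ref. [16], and our mass-shell limit is modelled on scattering theory [17].

## II. Quantum reference fields in weak gravity

We consider gravity, a massless scalar $\psi$, and finitely many X-QRFs $A,B,\dots$, with action

$$
I=\int\! d^4s\sqrt{-g}\,\Big[\frac R\kappa-\frac12(\nabla\psi)^2-\sum_A\frac{\Upsilon_A}{2}\sum_{\alpha=0}^3(\nabla X_A^\alpha)^2\Big].\tag{1}
$$

Here $\kappa=16\pi G$, $\hbar=c=1$, and the signature is $(-+++)$. This is the model of Ref. [6] without a potential. Each frame carries a length $\ell_A=\Upsilon_A^{-1/4}$, and we set $\ell=\max_A\ell_A$.

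The configuration $X_A=s$ has energy density $2\Upsilon_A$. A Minkowski background is therefore consistent only in regions of size $L$ with $G\Upsilon_AL^2\ll1$. We idealize this regime by writing $g=\eta+\sqrt{2\kappa}\,\gamma$ and letting $\kappa\to0$ at fixed $\Upsilon_A$, a decoupling limit in the sense of Ref. [18]. In inertial coordinates $s$,

$$
X_A^\alpha=s^\alpha+\zeta_A^\alpha,\qquad \zeta_A^\alpha=\ell_A^2\,\phi_A^\alpha ,\tag{2}
$$

where the $\phi_A^\alpha$ are canonically normalized free massless fields. No expansion in $\zeta_A$ has been made.

We solve the constraints for the gravitational variables before quantizing. The physical Hilbert space $\mathcal H_{ph}$ is then the Fock space of the $\phi_A^\alpha$, of $\psi$, and of the two graviton helicities. It singles out no X-QRF and serves as our perspective-neutral structure. Its vacuum is $\Omega$ and its Hamiltonian is $H$.

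The curvature survives the limit after rescaling. The Weyl tensor divided by $\sqrt{2\kappa}$ becomes the linearized Weyl tensor $W_{\mu\nu\rho\sigma}$ of the free graviton. The Einstein tensor divided by $\kappa$ becomes $T_{\mu\nu}/2$, which includes the full nonlinear stress tensor of every X-QRF. The $0\mu$ components of this relation are the constraints from which the transformation of Ref. [6] is built. We thus retain the leading backreaction on the curvature, but not its feedback on the propagation of the fields.

Our conventions are $\omega=|\vec p\,|$, $d\mu(p)=d^3p/((2\pi)^32\omega)$ and $\hat f(k)=\int d^4s\,e^{-ik\cdot s}f(s)$. The symbol $|k|$ denotes the Euclidean norm on $\mathbb R^4$.

## III. The states of quantum reference fields

We replace the admissibility conditions of Ref. [6] by a condition on energy alone. Let $P_E$ project onto $H\le E$, and define

$$
\mathcal D_p=\bigcap_{a>0}\operatorname{Dom}\,e^{aH^p}.\tag{3}
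$$

We use $p=4/3$ and $p=2/3$. Both spaces are dense and contain every state of bounded energy. The larger one, $\mathcal D_{2/3}$, also contains every coherent state of bounded frequency, whatever its amplitude.

Bounded energy controls products of fields at a point. Let $\varphi_1,\dots,\varphi_n$ be real linear combinations of the free fields and their derivatives. Write the annihilation part of $\varphi_i$ as $\sum_r\int d\mu\,u_i^r(p)e^{ip\cdot s}a_r(p)$, where $r$ labels the species. If $\sum_r|u_i^r|^2\le c_i^2$ for $\omega\le E$, then (Appendix A)

$$
\big\|P_E:\!\varphi_1\cdots\varphi_n\!:(s)\,P_E\big\|\le c_1\cdots c_n\,\frac{E^n}{\sqrt{n!}} .\tag{4}
$$

## IV. Non-perturbative relational observables

Let $\mathcal P$ be the real unital algebra generated by $\psi$, by the relative displacements $\xi^\alpha_{B|A}=X_B^\alpha-X_A^\alpha$, and by all complete contractions of $W$ and of covariant derivatives of $\psi$, $X_A^\alpha$ and $W$. Its elements are spacetime scalars. They include the components of the inverse metric and of the Weyl tensor in any frame,

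$$
g_A^{\alpha\beta}=g^{\mu\nu}\partial_\mu X_A^\alpha\partial_\nu X_A^\beta,\qquad
W_A^{\alpha\beta\gamma\delta}=W^{\mu\nu\rho\sigma}\partial_\mu X_A^\alpha\partial_\nu X_A^\beta\partial_\rho X_A^\gamma\partial_\sigma X_A^\delta ,\tag{5}
$$

and likewise those of $T^{\mu\nu}$. In inertial coordinates, each $O\in\mathcal P$ is a constant-coefficient polynomial in the free fields and their derivatives.

Following Ref. [11], we consider the diffeomorphism-invariant functional

$$
\int d^4s\sqrt{-g}\;O(s)\,f(X_A(s))=\int d^4y\,\sqrt{-g_A}\;O(X_A^{-1}(y))\,f(y).\tag{6}
$$

The right side is the usual relational observable. The left side makes sense even when $X_A$ is not invertible, so we quantize the left side, by normal ordering:

$$
[O]_A(f)=\sum_{n\ge0}\frac1{n!}\int d^4s\;\partial_{\alpha_1}\!\cdots\partial_{\alpha_n}f(s)\,:\!O\,\zeta_A^{\alpha_1}\cdots\zeta_A^{\alpha_n}\!:(s).\tag{7}
$$

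Let $\mathcal T$ consist of the Schwartz functions for which $e^{a|k|^{4/3}}\partial^\beta\hat f(k)$ is bounded for all $a>0$ and all multi-indices $\beta$. It contains the Gaussians. It also contains the *band-limited* Schwartz functions, those with $\hat f$ supported in some ball $|k|\le K$.

**Theorem 1.** *Let $O\in\mathcal P$, and let $A$ be any X-QRF.*

*(a) For $f\in\mathcal T$, the series (7) converges absolutely on $\mathcal D_{4/3}$ in each norm $\|e^{aH^{4/3}}\cdot\|$. Its sum maps $\mathcal D_{4/3}$ into itself, and its adjoint extends $[O]_A(\bar f)$.*

*(b) For band-limited $f$, the same holds with $4/3$ replaced by $2/3$, and $[O]_A(f)$ raises the energy by at most $K$.*

*(c) Let $f$ be band-limited, and let $|z\rangle$ be a normalized coherent state of bounded frequency. Then $\langle z|[O]_A(f)|z\rangle$ equals the left side of Eq. (6), evaluated on the classical solution $z$.*

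The proof is in Appendix B. Part (a) allows arbitrary products of observables from arbitrary frames. Part (c) singles out normal ordering, and holds even for displacements so large that $X_A$ folds over.

Conjugation by $e^{iHt}$ translates $f$ by $t$ in its time argument. Hence $H$ generates evolution with respect to the clock field $X_A^0$ of every frame.

## V. Reduction to the perspective of a reference field

The *basic fields* of the frame $A$ are the operators $[O]_A(f)$ with $f$ band-limited and

$$
O\in\big\{\,g_A^{\alpha\beta},\ \ \xi^\alpha_{B|A}\ (B\ne A),\ \ \psi,\ \ W_A^{\alpha\beta\gamma\delta}\,\big\}.\tag{8}
$$

By Eq. (6), the first entry represents $\mathfrak g_A^{\alpha\beta}=\sqrt{-g_A}\,g_A^{\alpha\beta}$, which classically determines the metric. The displacement $\zeta_A$ from the background coordinates is not in the list.

We build the perspectival Hilbert space $\mathcal H_{|A}$ from these fields alone. Take formal polynomials in them applied to a vector $\Omega_{|A}$, define the inner product by their vacuum correlation functions, divide out null vectors, and complete. The reduction map is

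$$
\mathcal R_A:\ [O_1]_A(f_1)\cdots[O_n]_A(f_n)\,\Omega\ \longmapsto\ O_{1|A}(f_1)\cdots O_{n|A}(f_n)\,\Omega_{|A}.\tag{9}
$$

It is isometric by construction. A priori, however, it is defined only on a subspace of $\mathcal H_{ph}$, and different frames could give different subspaces. There would then be no unitary change of perspective. The next result excludes this.

**Theorem 2.** *A bounded operator on $\mathcal H_{ph}$ that commutes with the basic fields of $A$, in matrix elements between states of bounded energy, is a multiple of the identity. The vacuum is cyclic for these fields, and $\mathcal R_A$ extends to a unitary $\mathcal H_{ph}\to\mathcal H_{|A}$.*

In Appendix C we prove this by recovering the creation and annihilation operators as limits of basic fields. The four quanta of the frame $A$ itself are recovered from $\mathfrak g_A^{\alpha\beta}$: in its own perspective, an X-QRF is part of the geometry.

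For general $O\in\mathcal P$ and $f\in\mathcal T$ we set $O_{|A}(f)=\mathcal R_A[O]_A(f)\mathcal R_A^\dagger$. These composite operators are Wick series in the recovered creation and annihilation operators. They are therefore determined by the basic fields of $A$.

## VI. Exact perspectival transformation

As in Ref. [5], we define the change of perspective by composing reduction maps,

$$
S_{B\to A}=\mathcal R_A\mathcal R_B^\dagger .\tag{10}
$$

**Theorem 3.** *The map $S_{B\to A}$ is unitary, takes $\Omega_{|B}$ to $\Omega_{|A}$, intertwines the two Hamiltonians, and satisfies $S_{B\to A}S_{C\to B}=S_{C\to A}$. With $\xi=\xi_{B|A}$, for all $O\in\mathcal P$ and $f\in\mathcal T$,*

$$
S_{B\to A}\,O_{|B}(f)\,S_{B\to A}^\dagger=\sum_{m\ge0}\frac1{m!}\big(O\,\xi^{\alpha_1}\cdots\xi^{\alpha_m}\big)_{|A}\big(\partial_{\alpha_1}\!\cdots\partial_{\alpha_m}f\big).\tag{11}
$$

*The series converges absolutely on $\mathcal R_A\mathcal D_{4/3}$, and on $\mathcal R_A\mathcal D_{2/3}$ if $f$ is band-limited. Up to a phase, $S_{B\to A}$ is the only unitary that maps $\mathcal R_B\mathcal D_{4/3}$ onto $\mathcal R_A\mathcal D_{4/3}$ and obeys Eq. (11) for the basic fields of $B$.*

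The proof is in Appendix D. Since $S_{B\to A}$ takes vacuum to vacuum, Eq. (11) also gives its action on the dense set of states in Eq. (9).

The series is the Taylor expansion of $f(y+\xi(y))$. Writing $\mathrm N[\cdots]$ for the composite operators of the $A$ perspective, the matter field and the metric transform as

$$
S_{B\to A}\,\psi_{|B}(f)\,S_{B\to A}^\dagger=\int d^4y\;\mathrm N\big[\sqrt{-g_A}\,\psi\,f(y+\xi)\big],\tag{12}
$$

$$
S_{B\to A}\,\mathfrak g^{\alpha\beta}_{|B}(f)\,S_{B\to A}^\dagger=\int d^4y\;\mathrm N\big[\mathfrak g_A^{\gamma\delta}\,(\delta^\alpha_\gamma+\partial_\gamma\xi^\alpha)(\delta^\beta_\delta+\partial_\delta\xi^\beta)\,f(y+\xi)\big].\tag{13}
$$

These are the full tensor transformation laws under $y\mapsto y+\xi(y)$, with $\xi$ a quantum field. Equation (11) applies equally to the rescaled Weyl tensor and to the rescaled Einstein tensor sourced by the reference fields.

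The linearized law is the low-energy limit. Let $f$ be band-limited with $K\le E$, and suppose $\epsilon=(\ell E)^2\le1$. On states of energy at most $E$ we find (Appendix D)

$$
S_{B\to A}\,\mathfrak g^{\alpha\beta}_{|B}(f)\,S_{B\to A}^\dagger=\big(\mathfrak g^{\alpha\beta}_{|A}+\partial^\alpha\xi^\beta_{|A}+\partial^\beta\xi^\alpha_{|A}-\eta^{\alpha\beta}\partial_\gamma\xi^\gamma_{|A}\big)(f)+\mathcal E,\qquad\|\mathcal E\|\le C\epsilon^2\|f\|_1,\tag{14}
$$

with an absolute constant $C$. Since $\mathfrak g^{\alpha\beta}=\eta^{\alpha\beta}-h^{\alpha\beta}+\frac12\eta^{\alpha\beta}h$ to first order, Eq. (14) reads $h^B_{\alpha\beta}\to h^A_{\alpha\beta}-\partial_\alpha\xi_\beta-\partial_\beta\xi_\alpha$. This is the transformation of Ref. [6], now with a controlled error.

## VII. Operational limits on relational localization

The space $\mathcal T$ contains no nonzero function of compact support. This is not a shortcoming of our estimates, as we now show for the relational volume density ($O=1$) and the matter field ($O=\psi$).

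Let $V_N(k)=(2\pi)^4\int d\mu(p_1)\cdots d\mu(p_N)\,\delta^4(k-\sum_ip_i)$ be the massless phase-space volume. Set $\lambda=(\ell_A^2/4\pi)^{2/3}$ and $m_k^2=-k\cdot k$.

**Theorem 4.** *Let $O=\psi^j$ with $j\in\{0,1\}$, and let $f$ be a Schwartz function. The series (7) converges on $\Omega$ if and only if*

$$
\mathcal V(f)=\int\frac{d^4k}{(2\pi)^4}\,|\hat f(k)|^2\rho_j(k),\qquad \rho_j(k)=\sum_{n\ge1-j}\frac{(\ell_A^4|k|^2)^n}{n!}\,V_{n+j}(k),\tag{15}
$$

*is finite. In that case $\mathcal V(f)$ is the vacuum variance of $[O]_A(f)$. Uniformly inside the forward light cone,*

$$
\ln\rho_j(k)=3\lambda\,(|k|\,m_k)^{2/3}+\mathcal O(\ln|k|)\qquad(|k|\to\infty).\tag{16}
$$

*Consequently:*

*(a) For $\hat f=\exp[-a(\ell_A^{-2}+|k|^2)^{2/3}]$, the series converges on $\Omega$ if $a>3\lambda/2$ and diverges if $a<3\lambda/2$.*

*(b) The series diverges on $\Omega$ for every $f\neq0$ that vanishes at all times before, or at all times after, some instant.*

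*(c) For the normalized Gaussian $\hat f=e^{-\sigma^2|k|^2/2}$,*

$$
\ln\mathcal V(f)=\frac{1+o(1)}{4\pi^2\,\Upsilon_A\,\sigma^4}\qquad(\sigma\to0).\tag{17}
$$

The proof is in Appendix E. Part (a) shows that the exponent $4/3$ in the definition of $\mathcal T$ cannot be lowered, and that "for all $a$" cannot be weakened to "for some $a$". Part (c) turns the uncertainty relation for X-QRFs of Ref. [6] into a precise cost of resolution for gauge-invariant observables.

Equation (15) also explains why we did not work on a time slice. For $f=\delta(y^0-t)f_0(\vec y)$, the function $\hat f$ does not decay in $k^0$, and the first nonlinear term already has infinite norm. A fixed-time reduction as in Ref. [6] therefore cannot be continued beyond linear order with the vacuum in the domain of these observables.

Locality nevertheless holds to Gaussian accuracy.

**Theorem 5.** *Let $O\in\mathcal P$, let $E>0$, and let $f$ be a normalized Gaussian of width $\sigma$ centred at $y$. For every $R\ge\sigma$ there is a symmetric Wick polynomial $L_R$, smeared within the Euclidean ball of radius $R$ about $y$, such that*

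$$
\big\|([O]_A(f)-L_R)P_E\big\|\le C\,e^{-R^2/200\sigma^2},\tag{18}
$$

*with $C$ independent of $R$ and $y$. Take two such observables, from the same frame or from different frames, whose balls are spacelike separated. Their commutator obeys a bound of the same form between unit vectors of energy at most $E$.*

The proof is in Appendix F. Each order of Eq. (7) is exactly microcausal, so the loss of strict locality is non-perturbative. This matches the behaviour conjectured by Marolf [19]. Fewster and Loveridge recently found a related replacement of locality by almost locality, for QRFs of the translation group [20].

## VIII. Discussion

We have extended the change of quantum reference field from a formal first-order relation to an exact unitary. It implements the nonlinear coordinate transformation on the matter field, the metric and the curvature, and it requires no smallness condition. The price is that relational observables must be smeared in time with analytic test functions, whose required decay we have determined sharply.

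The construction also sharpens an observation of Ref. [6], that the split between gravity and matter depends on the perspective. The quanta of $A$ are created by the metric in the $A$ perspective. In the $B$ perspective, one needs the matter field $\xi_{A|B}$ to create them. By Theorem 2, both descriptions are complete.

Three limitations should be stated. First, the results are exact in the reference fields but only of leading order in $G$. Graviton emission and the gravitational self-interaction of the frames are not included, and we make no claim of convergence at finite $G$. Second, the observables are symmetric for real $f$, but we have not shown essential self-adjointness, which an exact version of the measurement scheme of Ref. [6] would need. Third, Theorem 4 concerns the normal-ordered observables. Shifting the ordering of $f(X_A)$ by a finite constant multiplies $\hat f$ by a Gaussian factor, and Eq. (15) then applies to the modified test function.

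## Appendix A: The energy bound

Let $b_i$ be the annihilation part of $\varphi_i(s)$, and let $\Psi=P_E\Psi$. The vector $a_{r_1}(p_1)\cdots a_{r_n}(p_n)\Psi$ vanishes unless $\sum_i\omega_i\le E$. The Cauchy–Schwarz inequality therefore gives

$$
\|b_1\cdots b_n\Psi\|^2\le\Big(\int_{\sum\omega_i\le E}\prod_i\frac{c_i^2\,d\mu(p_i)}{\omega_i}\Big)\Big(\sum_{r_1,\dots,r_n}\int\prod_i\omega_i\,d\mu(p_i)\,\|a_{r_1}(p_1)\cdots a_{r_n}(p_n)\Psi\|^2\Big).
$$

After the angular integration, $d\mu/\omega=d\omega/4\pi^2$. The first factor is thus $\prod_ic_i^2\,(E/4\pi^2)^n/n!$. The second factor is the expectation value of the sum of $\omega_1\cdots\omega_n$ over ordered tuples of distinct particles. It is at most $\langle\Psi,H^n\Psi\rangle\le E^n\|\Psi\|^2$. Hence

$$
\|b_1\cdots b_nP_E\|\le c_1\cdots c_n\,\frac{(E/2\pi)^n}{\sqrt{n!}}.\tag{A1}
$$

The Wick product contains $\binom nj$ terms with $j$ creation operators. We apply Eq. (A1) to the annihilators of each term and to the adjoint of its creators, and use

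$$
\sum_j\binom nj\frac1{\sqrt{j!\,(n-j)!}}=\frac1{\sqrt{n!}}\sum_j\binom nj^{3/2}\le\frac{2^{3n/2}}{\sqrt{n!}}.
$$

Since $2^{3/2}<2\pi$, Eq. (4) follows.

## Appendix B: Convergence of the relational observables

We treat a double series that also covers Eq. (11). For $\xi=\xi_{B|A}$, define

$$
Z_{mn}(f)=\frac1{m!\,n!}\int d^4s\;\partial_{\alpha_1}\!\cdots\partial_{\alpha_m}\partial_{\beta_1}\!\cdots\partial_{\beta_n}f\,:\!O\,\xi^{\alpha_1}\cdots\xi^{\alpha_m}\zeta_A^{\beta_1}\cdots\zeta_A^{\beta_n}\!:\,.\tag{B1}
$$

The terms $Z_{0n}$ are those of Eq. (7).

**Band-limited functions.** Suppose that $\hat f$ is supported in $|k|\le K$, and put $E'=E+K$. By translation covariance, $Z_{mn}(f)$ changes the energy by at most $K$. Thus $Z_{mn}(f)P_E=P_{E'}Z_{mn}(f)P_E$.

Bernstein's inequality [21] states that $\|\partial_\alpha f\|_1\le K\|f\|_1$ for such $f$. We apply Eq. (4) with $c_i=\ell^2$ for $\zeta_A$ and $c_i=2\ell^2$ for $\xi$. The factors from $O$ contribute a fixed polynomial in $E'$, and the index sums contain $4^{m+n}$ terms. So, for constants $C_O$ and $r$ depending only on $O$ and the $\ell_A$,

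$$
\|Z_{mn}(f)P_E\|\le C_O(1+E')^r\|f\|_1\,\frac{2^m\,(4\ell^2KE')^{m+n}}{m!\,n!\,\sqrt{(m+n)!}}.\tag{B2}
$$

At fixed $N=m+n$, the last fraction sums to $x^N/(N!)^{3/2}$ with $x=12\ell^2KE'$. Moreover,

$$
\sum_N\frac{x^N}{(N!)^{3/2}}\le\Big(\sum_N\frac{x^{2N/3}}{N!}\Big)^{3/2}=e^{\frac32x^{2/3}} .
$$

Since $\frac32\,12^{2/3}<8$, we obtain

$$
\sum_{m,n}\|Z_{mn}(f)P_E\|\le C_O(1+E')^r\|f\|_1\,e^{8(\ell^2KE')^{2/3}}.\tag{B3}
$$

**Part (a).** Choose units with $\ell=1$. Take a smooth dyadic partition of unity in $k$, and write $f=\sum_{j\ge0}f_j$. Here $\hat f_j$ is supported in $|k|\le K_j=2^{j+1}$, and also in $|k|\ge K_j/4$ when $j\ge1$. For $f\in\mathcal T$ and every $a$,

$$
\|f_j\|_1\le C\max_{|\beta|\le6}\|\partial^\beta\hat f_j\|_1\le C_a\,e^{-aK_j^{4/3}}.
$$

Write $\Psi\in\mathcal D_{4/3}$ as $\sum_{i\ge1}\Psi_i$, with $\Psi_i$ of energy in $[i-1,i)$. Then $\|\Psi_i\|\le C_ae^{-ai^{4/3}}$ for every $a$.

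The vector $Z_{mn}(f_j)\Psi_i$ has energy at most $E'=i+K_j$. Equation (B3) therefore gives, for every $b>0$,

$$
\sum_{m,n}\big\|e^{bH^{4/3}}Z_{mn}(f_j)\Psi_i\big\|\le C_O(1+E')^r\,e^{(b+8)E'^{4/3}}\,\|f_j\|_1\|\Psi_i\| .\tag{B4}
$$

Because $E'^{4/3}\le2(i^{4/3}+K_j^{4/3})$, this is summable over $i$ and $j$ once $a>2(b+8)$. Thus $\sum_{m,n}Z_{mn}(f)\Psi$ converges absolutely in every norm of $\mathcal D_{4/3}$. The relation for the adjoint holds term by term.

**Part (b).** Now $K$ is fixed and no decomposition of $f$ is needed. We have $E'^{2/3}\le i^{2/3}+K^{2/3}$, so the same argument works with the exponent $2/3$.

**Part (c).** If the one-particle amplitude $z$ has bounded frequency, then $\|e^{aH}|z\rangle\|^2=\exp(\|e^{a\omega}z\|^2-\|z\|^2)$ is finite. Hence $|z\rangle\in\mathcal D_{2/3}$. The associated classical fields and each of their derivatives are bounded, and the expectation value of a Wick product is the product of these classical fields.

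By Bernstein's inequality, the $n$th integrand in Eq. (7) then has $L^1$ norm at most $C^{n+1}/n!$. We may therefore sum under the integral. Since $f$ is entire, its Taylor series sums to $f(s+\zeta_A(s))$. ∎

## Appendix C: Completeness of a perspective

**Step 1: the mass-shell limit.** Let $F=[O]_A$, with $O$ in the list (8). Let $\hat f$ be smooth and compactly supported in $\{k^0>0\}$. Fix $\vartheta\in C_c^\infty(\mathbb R)$ with $0\le\vartheta\le1$ and $\vartheta(0)=1$, and set

$$
\hat f_T(k)=\hat f(k)\,\vartheta(T\,k\cdot k).
$$

Let $u$ be the one-particle component of $F(f)\Omega$. We claim that, for every $\Psi$ with at most $M$ particles and energy at most $E$,

$$
F(f_T)\Psi\to a^\dagger(u)\Psi,\qquad F(f_T)^\dagger\Psi\to a(u)\Psi\qquad(T\to\infty)\tag{C1}
$$

in norm.

Expand $F(f_T)$ into monomials with $j$ creators of momenta $p_i$ and $l$ annihilators of momenta $q_i$. Each kernel is $\hat f_T(k)$, with $k=\sum p_i-\sum q_i$, times a locally bounded function that does not depend on $T$. The terms $(j,l)=(0,0)$ and $(0,1)$ vanish by the support of $\hat f$. The term $(1,0)$ equals $a^\dagger(u)$ for all $T$.

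For $j+l\ge2$, the function $k\cdot k$ is real-analytic in the nonzero spatial momenta. It is not identically zero: take two momenta non-collinear and the others small. Its zero set therefore has measure zero, and the kernel tends to zero almost everywhere.

On $\Psi$, only $l\le M$ and frequencies at most $E+K$ contribute. This region has finite measure. A monomial whose kernel, restricted to this region, is $w$ satisfies the standard Fock-space bound

$$
\|(\text{monomial})\,\Psi\|\le\sqrt{M!\,(M+j)!}\;\|w\|_{L^2}\|\Psi\|.
$$

By dominated convergence, each monomial with $j+l\ge2$ tends to zero on $\Psi$.

It remains to exchange the limit with the sum. At order $n$ in Eq. (7) there are at most $C^{n+1}$ monomials. Each has $j\le n+d$, where $d$ is the degree of $O$, and $\|w\|_{L^2}\le C^{n+1}/n!$ uniformly in $T$. Since $(n+d+M)!\le2^{n+d+M}n!\,(d+M)!$, order $n$ is bounded by $C^{n+1}/\sqrt{n!}$ with a new constant $C$. This is summable, which proves the first limit. The same estimates for the adjoint kernels prove the second.

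**Step 2: the vectors $u$ span a dense subspace.** After integration by parts, the parts of the basic fields that are linear in the free fields are

$$
\partial^\alpha\zeta_A^\beta+\partial^\beta\zeta_A^\alpha-\eta^{\alpha\beta}\partial_\gamma\zeta_A^\gamma,\qquad\zeta_B^\alpha-\zeta_A^\alpha,\qquad\psi,\qquad W^{\alpha\beta\gamma\delta}.\tag{C2}
$$

Suppose that a one-particle wavefunction $v$ is orthogonal to every $u$. The restriction of $\hat f$ to the cone is an arbitrary element of $C_c^\infty(\mathbb R^3\setminus0)$. Hence the symbol of each expression in Eq. (C2) annihilates $v(p)$ almost everywhere.

The first expression gives $p^\alpha v_A^\beta+p^\beta v_A^\alpha-\eta^{\alpha\beta}p\cdot v_A=0$. Its trace gives $p\cdot v_A=0$, and then $v_A=0$ because $p\ne0$. The second and third expressions give $v_B=0$ and $v_\psi=0$. For a transverse-traceless wave, $W_{0i0j}$ is a nonzero multiple of $\omega^2\gamma_{ij}$, so the graviton component vanishes too. Thus $v=0$.

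**Step 3: irreducibility.** Let $Q$ be bounded, with $\langle F^\dagger\Phi,Q\Psi\rangle=\langle\Phi,QF\Psi\rangle$ for all basic fields $F$ and all $\Phi,\Psi$ of bounded energy. If $\Phi$ and $\Psi$ also have finitely many particles, Eq. (C1) yields

$$
\langle a(u)\Phi,Q\Psi\rangle=\langle\Phi,Qa^\dagger(u)\Psi\rangle,\qquad\langle a^\dagger(u)\Phi,Q\Psi\rangle=\langle\Phi,Qa(u)\Psi\rangle .
$$

The second identity with $\Psi=\Omega$, together with Step 2, gives $Q\Omega=c\,\Omega$. By induction, the first identity gives $Q=c$ on all vectors $a^\dagger(u_1)\cdots a^\dagger(u_M)\Omega$. These span a dense subspace, so $Q=c$.

**Step 4: cyclicity.** Let $\Pi$ project onto the closure of the polynomials in the basic fields applied to $\Omega$. This subspace is invariant under time translations, so $\Pi$ commutes with every $P_E$.

Let $\Phi$ have bounded energy and satisfy $\Pi\Phi=0$. For every polynomial vector $\Theta$ we have $\langle F\Phi,\Theta\rangle=\langle\Phi,F^\dagger\Theta\rangle=0$. Hence $\Pi F(1-\Pi)=0$ on states of bounded energy. The same holds for $F^\dagger$, and so $\Pi$ satisfies the hypothesis of Step 3. Since $\Pi\Omega=\Omega$, we conclude that $\Pi=1$.

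The isometry $\mathcal R_A$ thus has dense domain and dense range, and extends to a unitary. ∎

## Appendix D: The transformation between perspectives

Unitarity follows from Theorem 2. The composition law and the statements on the vacuum and the Hamiltonian follow directly from Eq. (10).

By Appendix B, the double series $\sum_{m,n}Z_{mn}(f)\Psi$ converges absolutely on the stated domains, so it may be summed in any order. Summing first over $n$ gives

$$
\sum_m\frac1{m!}\big[O\,\xi^{\alpha_1}\cdots\xi^{\alpha_m}\big]_A\big(\partial_{\alpha_1}\!\cdots\partial_{\alpha_m}f\big)\Psi .
$$

Alternatively, sum first over $m+n=N$. The binomial theorem holds inside Wick products, and $\xi+\zeta_A=\zeta_B$. The result is therefore the $N$th term of $[O]_B(f)\Psi$. Equating the two sums and conjugating with $\mathcal R_A$ gives Eq. (11).

Equation (12) is the case $O=\psi$. Equation (13) is the case $O=g_B^{\alpha\beta}$, where we insert $X_B=X_A+\xi$ in Eq. (5). The derivatives $\partial_\gamma\xi$ there are taken in $A$ coordinates and occur only in contractions that belong to $\mathcal P$.

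If $S'$ is another unitary with the stated properties, then $\mathcal R_A^\dagger S'\mathcal R_B$ commutes on $\mathcal D_{4/3}$ with the basic fields of $B$. By Theorem 2 it is a phase. This proves Theorem 3. ∎

For Eq. (14), derivatives of $\xi_{|A}$ are understood as acting on $f$. We expand all operators by Eq. (7). The constant terms cancel, and by Eq. (C2) so do the linear ones.

A remaining monomial has $N\ge2$ field factors and exactly $N$ derivatives, distributed between the fields and $f$. There are at most $C^N$ such monomials, each with a coefficient bounded by one. All energies involved are at most $2E$. By Eq. (4) and Bernstein's inequality, each monomial has norm at most $(8\epsilon)^N\|f\|_1/\sqrt{N!}$. For $\epsilon\le1$, the sum over $N\ge2$ is at most $C\epsilon^2\|f\|_1$.

## Appendix E: The spectral density

Applied to $\Omega$, the $n$th term of Eq. (7) has exactly $n+j$ particles. Different terms are therefore orthogonal. The term with $n=j=0$ is the vacuum expectation value. Every other term has the kernel

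$$
\frac{\ell_A^{2n}}{n!}\,(ik_{\alpha_1})\cdots(ik_{\alpha_n})\,\hat f(k),
$$

where $k$ is the total momentum. This kernel is symmetric in the $n$ reference quanta, so the squared norm of the term is

$$
\frac{\ell_A^{4n}}{n!}\int\frac{d^4k}{(2\pi)^4}\,|\hat f(k)|^2\,|k|^{2n}\,V_{n+j}(k).
$$

Summing over $n$ proves Eq. (15) and the convergence criterion.

The measure $V_1$ is supported on the light cone and contributes a finite amount for every Schwartz function. For $N\ge2$ and $k$ inside the forward cone, the phase-space volume is [22]

$$
V_N(k)=\frac1{8\pi}\,\frac{(m_k^2/16\pi^2)^{N-2}}{(N-1)!\,(N-2)!}.
$$

With $x=\lambda(|k|m_k)^{2/3}$, we find inside the cone

$$
\rho_0=\frac{\ell_A^8|k|^4}{8\pi}\sum_{n\ge0}\frac{x^{3n}}{n!\,(n+1)!\,(n+2)!},\qquad
\rho_1=\frac{\ell_A^4|k|^2}{8\pi}\sum_{n\ge0}\frac{x^{3n}}{n!\,((n+1)!)^2}.\tag{E1}
$$

Each sum is at most $(\sum_nx^n/n!)^3=e^{3x}$. Keeping only $n=\lfloor x\rfloor$ and using Stirling's formula, each is at least $c(1+x)^{-5}e^{3x}$ with $c>0$. This proves Eq. (16).

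**Part (a).** We have $m_k\le|k|$, with equality on the time axis. For $2a>3\lambda$, the integrand of Eq. (15) decays in every direction. For $2a<3\lambda$, it grows in an open cone around the time axis.

**Part (b).** Suppose that $\mathcal V(f)<\infty$. By Eq. (16) and Fubini's theorem, for almost every $\vec k$ there is a $k_*>0$ with

$$
\int_{k_*}^\infty dk^0\,|\hat f|^2e^{\lambda(k^0)^{4/3}}<\infty .
$$

The inequality $\ln t\le t$ gives $\ln|\hat f|^2\le|\hat f|^2e^{\lambda(k^0)^{4/3}}-\lambda(k^0)^{4/3}$. Hence

$$
\int_{k_*}^\infty\frac{\ln|\hat f|^2}{1+(k^0)^2}\,dk^0=-\infty .
$$

A theorem of Paley and Wiener [23] states that if $w\in L^2(\mathbb R)$ is nonzero and vanishes on a half-line, then $\int|\ln|\hat w(\nu)||\,(1+\nu^2)^{-1}d\nu$ is finite. We apply it to the spatial Fourier transform of $f$, as a function of time. It follows that $\hat f(\cdot,\vec k)=0$ for almost every $\vec k$, and so $f=0$.

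**Part (c).** Substitute $k=\sigma^{-3}q$. Up to powers of $\sigma$ and $|q|$, the integrand becomes $\exp[\sigma^{-4}\Gamma(q)]$, with

$$
\Gamma(q)=3\lambda(|q|\,m_q)^{2/3}-|q|^2 .
$$

The maximum lies on the time axis at $|q|^{2/3}=2\lambda$, where $\Gamma=4\lambda^3=\ell_A^4/4\pi^2$. Since $\Gamma$ is continuous and tends to $-\infty$ quadratically, Laplace's method gives $\sigma^4\ln\mathcal V\to\ell_A^4/4\pi^2$. ∎

## Appendix F: Approximate locality

In this appendix, $C$ denotes constants that may depend on $O$, $E$, $\sigma$ and the $\ell_A$, but not on $n$, $M$, $N$, $R$ or $y$. Write $F_n=Z_{0n}$ and $\|w\|_{(M)}=\max_{|\beta|\le M}\|\partial^\beta w\|_1$.

For even $M$, the dyadic pieces of a Schwartz function $w$ obey $\|w_j\|_1\le C^{M+1}2^{-jM}\|w\|_{(M)}$. For $j\ge1$ this follows by writing $\hat w_j=|k|^{-M}\,(|k|^M\hat w_j)$ and applying Young's inequality, and for $j=0$ it is immediate. Fix an even $r'>r$, take $M=2n+r'$, and sum Eq. (B2) over $j$. This gives

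$$
\|F_n(w)P_E\|\le C^{n+1}(n!)^{-3/2}\,\|w\|_{(2n+r')}.\tag{F1}
$$

The standard bound on Hermite functions gives $|\partial^\beta f(s)|\le C^{|\beta|+1}\sqrt{|\beta|!}\;e^{-|s-y|^2/4\sigma^2}$. Therefore

$$
\|F_n(f)P_E\|\le C^{n+1}/\sqrt{n!}\,.\tag{F2}
$$

Choose a real Gevrey cutoff $\theta$ that equals $1$ for $|s-y|\le R/2$, is supported in $|s-y|\le R$, and satisfies $|\partial^\beta\theta|\le C^{|\beta|+1}(|\beta|!)^2$. The Leibniz rule gives $\|(1-\theta)f\|_{(M)}\le C^{M+1}(M!)^2e^{-R^2/32\sigma^2}$. By Eq. (F1),

$$
\|F_n((1-\theta)f)P_E\|\le C^{n+1}(n!)^{5/2}\,e^{-R^2/32\sigma^2}.\tag{F3}
$$

Set $L_R=\sum_{n\le N}F_n(\theta f)$, where $N$ is the largest integer with $(N!)^3\le e^{R^2/32\sigma^2}$. Using Eq. (F3) for $n\le N$ and Eq. (F2) for $n>N$, we obtain

$$
\|([O]_A(f)-L_R)P_E\|\le C^{N+1}/\sqrt{N!}\,.
$$

As $R\to\infty$, we have $\ln N!=(1+o(1))R^2/96\sigma^2$ and $N=o(R^2/\sigma^2)$. The right side is thus $\exp[-(1+o(1))R^2/192\sigma^2]$, which proves Eq. (18).

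Finally, let $F$ and $F'$ be two such observables, both symmetric. Then

$$
\langle\Phi,[F,F']\Psi\rangle=\langle F\Phi,F'\Psi\rangle-\langle F'\Phi,F\Psi\rangle .
$$

By Eqs. (18) and (F2), replacing $F$ and $F'$ by $L_R$ and $L'_R$ changes this by at most $Ce^{-R^2/200\sigma^2}$. The replaced expression vanishes, because Wick polynomials commute at spacelike separation. ∎
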